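\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{Example}{Example}
\newtheorem{Remark}{Remark}
\newcommand{\Fq}{{\mathbb{F}}_q}
\newcommand{\OO}{{\mathcal{O}}}

\begin{document}

\begin{center}
{\Large Proving the Geil--Matsumoto bound\\[2pt] by counting the zeros of one function}\\[10pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{center}
\begin{minipage}{12cm}
{\small \textbf{Abstract:} Geil and Matsumoto bounded the number of
rational places of a function field over $\Fq$ in terms of $q$ and the
Weierstrass semigroup of one of these places. We give a short proof
which uses no chain of evaluation codes and no interpolation. The only
theorem it quotes is that a principal divisor has degree zero. The
proof shows that certain gaps of the semigroup force surplus zeros on
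the function $x^q-x$. A variant gives a second bound, which for some
semigroups is smaller.\\[6pt]
\noindent\textbf{MSC-class:} 11G20; 14G15 (primary); 14H05; 14H55}
\end{minipage}
\end{center}

\section{Introduction}\label{secintro}

All function fields $F/\Fq$ in this note are algebraic, of one variable,
and have $\Fq$ as their full field of constants. The number $N(F)$ of
rational places limits the length of the algebraic geometry codes
obtainable from $F$, which is one reason to look for upper bounds on it.
We consider bounds that depend on the Weierstrass semigroup
$$\Lambda=\langle\lambda_1,\ldots,\lambda_m\rangle,\qquad
0<\lambda_1<\cdots<\lambda_m,$$
of a rational place $P$, that is, on the set of pole orders of the
nonzero functions which are regular outside $P$. Lewittes~\cite{lewittes}
proved $N(F)\le q\lambda_1+1$. Geil and Matsumoto~\cite[Th.~1]{GM}
sharpened this to
$$N(F)\le \#\Bigl(\Lambda\setminus\bigcup_{i=1}^m(q\lambda_i+\Lambda)\Bigr)+1 .$$

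Their proof evaluates the spaces ${\mathcal L}(tP)$ at the remaining
rational places and locates the steps at which the resulting chain of
codes can grow. To conclude, it needs an interpolation theorem: for large
$t$, every vector of values is attained. Beelen and
Ruano~\cite[Th.~7]{BR} extend the argument to several places, and they
derive the interpolation statement from the Riemann--Roch theorem. The
other route indicated in~\cite{GM}, through order domains and the
footprint bound, also rests on interpolation. The later
papers~\cite{BV,MMQT} take the inequality as given and find formulas for
its right side.

The proof below needs neither the chain nor the interpolation theorem.
It starts from the classical argument for Lewittes' bound. If $x$ has
pole divisor $\lambda_1P$, then $x^q-x$ has $q\lambda_1$ zeros, counted
with multiplicity and degree. After one zero has been set aside for each
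rational place other than $P$, there remains a surplus of
$q\lambda_1+1-N(F)$ zeros. Lewittes' bound says that the surplus is
nonnegative. To see that it is larger, we \emph{divide} by $x^q-x$. This
produces functions whose pole orders at $P$ are gaps. Such functions must
have further poles, and only the surplus zeros can supply them.

The ingredients are known. The products $(x_i^q-x_i)f$ that we divide are
the ones behind the proof in~\cite{GM}. The numbers
$q(\lambda_i-\lambda_1)$ occur in a criterion of Bras-Amor\'os and
Vico-Oton~\cite[Th.~4.1]{BV}. Counting principal parts is a textbook
device (compare~\cite[Lem.~1.4.8]{stichtenoth}), and counting a semigroup
by residue classes goes back to Ap\'ery~\cite{apery}. What appears to be
new is the derivation of the Geil--Matsumoto bound from the surplus zeros.

Section~\ref{secbounds} contains the proof, followed by a second bound
obtained in the same way. Section~\ref{secex} illustrates both, and
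Section~\ref{seccon} compares the argument with the original one.

\section{The bounds}\label{secbounds}

Fix a semigroup $\Lambda\subseteq{\mathbb N}_0$ with generators
$0<\lambda_1<\cdots<\lambda_m$, not necessarily minimal. As
in~\cite{GM}, the set ${\mathbb N}_0\setminus\Lambda$ of gaps is assumed
to be finite.

\begin{Definition}
Let $N_q(\Lambda)$ be the largest value of $N(F)$ among the function
fields $F/\Fq$ in which $\Lambda$ is the Weierstrass semigroup of a
rational place, and let it be $0$ if there are none. Let $\Gamma$ be the
set of gaps of the form
$$\lambda+q(\lambda_i-\lambda_1),\qquad \lambda\in\Lambda,\quad 1\le i\le m .$$
\end{Definition}

Besides the elementary properties of discrete valuations we use one fact:
the divisor of a nonzero function has degree
zero~\cite[Th.~1.4.11]{stichtenoth}. For a place $Q$ we write $v_Q$ for
its valuation, $\OO_Q$ for its valuation ring and $t_Q$ for a prime
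element. Each quotient $t_Q^{k}\OO_Q/t_Q^{k+1}\OO_Q$ is a copy of the
residue field, so it has dimension $\deg Q$ over $\Fq$.

\begin{Theorem}[Geil and Matsumoto]\label{themain}
We have
\begin{equation}\label{eqGM}
N_q(\Lambda)\le\#\Bigl(\Lambda\setminus\bigcup_{i=1}^m(q\lambda_i+\Lambda)\Bigr)+1
= q\lambda_1+1-\#\Gamma ,
\end{equation}
and consequently
\begin{equation}\label{eqL}
N_q(\Lambda)\le\#\bigl(\Lambda\setminus(q\lambda_1+\Lambda)\bigr)+1=q\lambda_1+1 .
\end{equation}
\end{Theorem}

\begin{proof}
Let $P$ be a rational place of $F/\Fq$ with Weierstrass semigroup
$\Lambda$, and let $D$ be the sum of the other rational places. For
$\lambda\in\Lambda$ choose $f_\lambda\ne0$ with pole divisor $\lambda P$.
The function $u_i=f_{\lambda_i}^q-f_{\lambda_i}$ has pole divisor
$q\lambda_iP$, and it vanishes on $D$ because $a^q=a$ in $\Fq$. Hence the
zero divisor of $u_1$ is $D+E$, where $E=\sum_{Q\neq P} e_QQ\ge0$ and
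\begin{equation}\label{eqE}
\deg E=q\lambda_1+1-N(F).
\end{equation}

For each $\gamma\in\Gamma$ fix a representation
$\gamma=\lambda+q(\lambda_i-\lambda_1)$ and put
$$z_\gamma=f_\lambda u_i/u_1 .$$
This function has pole order $\gamma$ at $P$. As $D$ cancels, its other
poles are bounded by $E$. The pole order at $P$ of a nontrivial
$\Fq$-linear combination of the $z_\gamma$ is the largest $\gamma$
involved. This is a gap, so the combination has a pole outside $P$.
In other words, the $z_\gamma$ have linearly independent images in the
space of principal parts $\bigoplus_{Q\ne P} t_Q^{-e_Q}\OO_Q/\OO_Q$, whose
dimension is $\sum e_Q\deg Q=\deg E$. Thus $\#\Gamma\le\deg E$,
and~(\ref{eqE}) gives $N(F)\le q\lambda_1+1-\#\Gamma$.

It remains to check the two equalities. The set
$\Lambda\setminus(q\lambda_1+\Lambda)$ consists of the least element of
$\Lambda$ in each residue class modulo $q\lambda_1$, so it has
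$q\lambda_1$ elements. A number $q\lambda_i+\lambda$ with
$\lambda\in\Lambda$ is one of them exactly when
$\lambda+q(\lambda_i-\lambda_1)$ is a gap. Removing the sets
$q\lambda_i+\Lambda$ therefore removes exactly $\#\Gamma$ of them.
\end{proof}

\begin{Remark}
Several known facts can be read off from the set $\Gamma$. It consists of
gaps, so the two bounds differ by at most the genus~\cite[Pro.~1]{GM}. It
is empty if and only if $q(\lambda_i-\lambda_1)\in\Lambda$ for all $i$,
which is the criterion in~\cite[Th.~4.1]{BV} for the bounds to agree.
Finally, every $\lambda\in\Lambda$ with
$0<q(\lambda-\lambda_1)<\lambda_1$ is less than $2\lambda_1$, hence is one
of the generators, and contributes the gap $q(\lambda-\lambda_1)$ to
$\Gamma$. This gives~\cite[Cor.~2]{GM}.
\end{Remark}

The next statement is not needed for Theorem~\ref{themain}. It comes from
counting the elements $\lambda$ that lead to a gap, instead of the gaps
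they lead to. We have not seen it in the literature.

\begin{Proposition}\label{prosecond}
Let
$$\Gamma'=\{\lambda\in\Lambda\mid \lambda+q(\lambda_i-\lambda_1)\notin\Lambda
\text{ for some } i\}.$$
If $F/\Fq$ has a rational place with Weierstrass semigroup $\Lambda$, then
$$N(F)\le q\lambda_1+1-\#\Gamma' .$$
\end{Proposition}

\begin{proof}
Keep the notation of the previous proof. By~(\ref{eqE}) we must show
$\#\Gamma'\le\deg E$. If this fails, some nontrivial linear combination
$f$ of the $f_\lambda$, $\lambda\in\Gamma'$, maps to zero in the space
$\bigoplus_{Q\ne P}\OO_Q/t_Q^{e_Q}\OO_Q$ of dimension $\deg E$. Then none
of the functions $fu_i/u_1$ has a pole outside $P$. So
$-v_P(f)+q(\lambda_i-\lambda_1)\in\Lambda$ for all $i$, which contradicts
$-v_P(f)\in\Gamma'$.
\end{proof}

\section{Examples}\label{secex}

The first example displays the surplus zeros on a curve. The second
compares Theorem~\ref{themain} with Proposition~\ref{prosecond}.

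\begin{Example}
Take $q=2$ and $\Lambda=\langle3,5\rangle$, as in~\cite[Ex.~1]{GM}. The
gaps are $1,2,4,7$, and $q(\lambda_2-\lambda_1)=4$. So $\Gamma=\{4,7\}$
and $N_2(\Lambda)\le7-2=5$. Now consider the affine curve $H=0$ over
${\mathbb F}_2$, where
$$H=(y^2+y)(y+x)+(x^2+x)(x^3+x+1).$$
We have $H_y=y^2+x$ and $H(y^2,y)=y^4(y+1)^6$, while $H_x=1$ at $(0,0)$
and $(1,1)$. The curve is therefore a nonsingular $C_{3,5}$ curve. It has
one place $P$ at infinity, which is rational with semigroup $\Lambda$, and
$x$, $y$ have pole orders $3$, $5$ there. All four points of
${\mathbb F}_2^2$ lie on the curve, so the bound is attained.

The function $u_1=x^2+x$ has double zeros at $(0,0)$ and $(1,1)$, and $E$
is the sum of these two places. Outside $P$, the function
$z_4=(y^2+y)/(x^2+x)$ has a simple pole at both of them, and $z_7=xz_4$
has a pole only at $(1,1)$. The two gaps in $\Gamma$ thus account for the
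whole surplus.
\end{Example}

\begin{Example}
Take $q=2$ and $\Lambda=\langle a,a+1,\ldots,2a-3\rangle$ with $a\ge6$.
The gaps are $1,\ldots,a-1$ together with $2a-2$ and $2a-1$. The numbers
$q(\lambda_i-\lambda_1)$ are $0,2,\ldots,2a-6$. Hence $\Gamma$ consists of
the two largest gaps and the positive even numbers below $a$, whereas
$$\Gamma'=\{0,a,a+1,\ldots,2a-3\}.$$
Theorem~\ref{themain} gives $N_2(\Lambda)\le\lfloor3a/2\rfloor$, and
Proposition~\ref{prosecond} improves this to $N_2(\Lambda)\le a+2$. For
$a=7$ the value $10$ in the genus $8$ tables of~\cite{GM} drops to $9$.

For $\Lambda=\{0,a,a+1,\ldots\}$, with the same $q$ and $a$, we have
instead $\Gamma'=\{0\}$ and $\#\Gamma=\lceil a/2\rceil-1\ge2$. So neither
bound is always the smaller one.
\end{Example}

\section{Concluding remarks}\label{seccon}

The proofs in~\cite{GM,BR} work with the divisor $D$. They need to know
that vanishing on $D$ imposes \emph{at least} $\deg D$ independent linear
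conditions on the functions regular outside $P$. This is an existence
statement, obtained from Riemann--Roch, from strong approximation, or from
another proof that these functions separate places. Passing to the
complementary divisor $E$ reverses the inequality. We need only that
removing poles bounded by $E$ imposes \emph{at most} $\deg E$ conditions,
and this is a count of coefficients. For this reason every function in the
proof can be written down directly from the definition of $\Lambda$.

\begin{thebibliography}{9}

\bibitem{apery} R.\ Ap\'ery, ``Sur les branches superlin\'eaires des
courbes alg\'ebriques,'' \emph{C.\ R.\ Acad.\ Sci.\ Paris}, \textbf{222}
(1946), pp.\ 1198--1200.

\bibitem{BR} P.\ Beelen and D.\ Ruano, ``Bounding the number of points on
a curve using a generalization of Weierstrass semigroups,'' \emph{Des.\
Codes Cryptogr.}, \textbf{66} (2013), pp.\ 221--230; arXiv:1202.0453.

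\bibitem{BV} M.\ Bras-Amor\'os and A.\ Vico-Oton, ``On the Geil--Matsumoto
bound and the length of AG codes,'' \emph{Des.\ Codes Cryptogr.},
\textbf{70} (2014), pp.\ 117--125; arXiv:1706.10214.

\bibitem{GM} O.\ Geil and R.\ Matsumoto, ``Bounding the number of rational
places using Weierstrass semigroups,'' arXiv:0710.4662 (2007). Journal
version in \emph{J.\ Pure Appl.\ Algebra}, \textbf{213} (2009),
pp.\ 1152--1156. Numbering follows the arXiv version.

\bibitem{lewittes} J.\ Lewittes, ``Places of degree one in function fields
over finite fields,'' \emph{J.\ Pure Appl.\ Algebra}, \textbf{69} (1990),
pp.\ 177--183. Quoted here from~\cite{GM}.

\bibitem{MMQT} A.\ Marques, E.\ Mendoza, L.\ Quoos and G.\ Tizziotti, ``A
closed formula for the Geil--Matsumoto bound on numerical semigroups via
Ap\'ery sets,'' arXiv:2508.17022 (2025).

\bibitem{stichtenoth} H.\ Stichtenoth, \emph{Algebraic Function Fields and
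Codes}, 2nd ed., Graduate Texts in Mathematics, \textbf{254}, Springer,
2009.

\end{thebibliography}
\end{document}
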